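\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{center}
{\Large\bf Trace functions of primary fields in free boson, lattice and holomorphic vertex operator algebras}
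\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4ex

\begin{small}
\noindent\textbf{Abstract}: We determine, in every weight, the graded traces of the primary fields of $d\geq 3$ free bosons on all Fock modules. Three explicit linear conditions at the cusp are the only constraints, and the bound on $d$ is sharp. The proof replaces spherical harmonics by null curves. As applications we find the traces of the primary fields of large weight in every lattice theory of rank at least $3$, and we prove the cusp form conjecture of Dong, Mason and Nagatomo in weights $k\geq c/2+18$ for every strongly rational holomorphic vertex operator algebra of Lie rank at least $3$.
\end{small}

\section{Introduction}

This paper is about the following question: which modular and quasi-modular forms are trace functions of primary fields?

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra (VOA) of central charge $c$. A vector $v\in V$ has a zero mode $o(v)$, and on a $V$-module $M$ it has the trace function
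\[
Z_M(v,q)=\tr_M o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]
We omit the subscript if $M=V$. The vector $v$ is a \emph{primary field} if $L(n)v=0$ for all $n>0$. Zhu's recursion \cite{Zh} computes the traces of the Virasoro descendants of $v$ from that of $v$, so the primary fields carry the essential information.

Dong, Mason and Nagatomo \cite{DMN} proved that for the VOA $M(1)$ of $d$ free bosons the functions $\eta(q)^dZ(v,q)$ fill out the ring $Q=\C[E_2,E_4,E_6]$ of quasi-modular forms. They also proved that the trace functions of a lattice VOA $V_L$ are modular, and that each spherical harmonic $P$ gives a primary field of $V_L$ with trace $\theta_L(P,q)/\eta(q)^d$. They conjectured that in a holomorphic VOA every cusp form with the appropriate character is the trace of a primary field, and deduced this for $V_{E_8}$ from a theorem of Waldspurger \cite{W}.

Mason and Tuite \cite{MT} later gave closed formulas for the traces in free boson and lattice theories. The space of traces of \emph{all} vectors was found by Dong and Mason \cite{DM1} for the Moonshine module, and by Hurley \cite{Hu2} for holomorphic VOAs with $c\leq24$ and $V_1\neq0$. These two results rely on Virasoro descendants. For primary fields, \cite{DM1} and \cite{Hu1} construct families with nonzero trace in the Moonshine module. In such families, and among the spherical harmonics, it is hard to decide which traces are linearly independent. We shall instead work with all the primary fields of $M(1)$ at once.

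We need some notation. The Eisenstein series are normalized by
\[
E_{2l}=-\frac{B_{2l}}{(2l)!}+\frac{2}{(2l-1)!}\sum_{n\geq1}\sigma_{2l-1}(n)q^n .
\]
Put $\cM=\C[E_4,E_6]$ and $\Delta=\eta^{24}$, and let $\cS=\Delta\cM$ be the ideal of cusp forms. A subscript denotes the weight. Let $\fh$ be the $d$-dimensional quadratic space on which $M(1)$ is built. We write its form as $\alpha\cdot\beta$ and its Laplacian as $\nabla^2$. Let $\C[\fh]_j$ be the space of homogeneous polynomials of degree $j$ on $\fh$, and set
\[
\cR_k=\exp\big(\tfrac12E_2\nabla^2\big)\Big(\bigoplus_{j\geq0}\cM_{k-j}\otimes\C[\fh]_j\Big),\qquad \cR=\bigoplus_k\cR_k .
\]
We expand $F\in\cR_k$ as $F(\alpha,q)=\sum_{n\geq0}F_n(\alpha)q^n$. The trace of $v\in M(1)$ on the Fock module $M(1,\alpha)$ has the shape
\begin{equation}\label{tdef}
Z_{M(1,\alpha)}(v,q)=t(v)(\alpha,q)\,q^{\alpha\cdot\alpha/2}/\eta(q)^d ,
\end{equation}
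and $t(v)\in\cR_k$ when $v$ is primary of weight $k$. Our main theorem is the converse.

\begin{thmm}\label{th1}
Let $d\geq3$ and $k\geq2$.

(a) An element $F\in\cR_k$ equals $t(v)$ for some primary field $v\in M(1)_k$ if, and only if,
\begin{equation}\label{cond}
F_0(0)=0,\qquad \nabla F_0(0)=0,\qquad F_1(0)=\binom k2\nabla^2F_0(0).
\end{equation}

(b) A quasi-modular form $f\in Q_k$ equals $\eta(q)^dZ(v,q)$ for some primary field $v\in M(1)_k$ if, and only if,
\[
a_0(f)=0\quad\text{and}\quad a_1(f)=k(k-1)\,a_0(\partial f/\partial E_2),
\]
where $a_n$ denotes the coefficient of $q^n$.
\end{thmm}

Part (b) refines Theorem 1 of \cite{DMN}: for even $k\geq6$ the primary fields give a subspace of $Q_k$ of codimension exactly two. Theorem 3 of \cite{DMN} corresponds to the case of (a) in which $F$ is a harmonic polynomial. Part (a) is false for $d=1$ and $d=2$ (Remark \ref{sharp}).

Next let $L$ be a positive-definite even lattice with dual $L^\circ$. For a coset $\mu\in L^\circ/L$ let $Z_\mu$ be the trace on the corresponding irreducible $V_L$-module, and let $m_\mu$ be the minimum of $\alpha\cdot\alpha/2$ on $\mu$.

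\begin{thmm}\label{th2}
Suppose that $L$ has rank $d\geq3$ and that $k$ is sufficiently large. As $v$ runs over the primary fields of weight $k$ in $V_L$, the vector $(\eta^dZ_\mu(v,q))_\mu$ runs over exactly those modular forms $(f_\mu)$ of weight $k+d/2$ for the Weil representation of $L$ which satisfy
\[
f_0=O(q),\qquad f_\mu=O(q^{m_\mu})\quad(\mu\neq0).
\]
\end{thmm}

This is a converse to Theorem 2 of \cite{DMN}, and primary fields suffice for it. It may be compared with the solutions of the basis problem in \cite{W} and \cite{Mu}, which use the harmonic theta series of a whole genus. Here a single lattice is used.

Three free bosons also control the primary fields of any VOA that contains them. Suppose that $V_0=\C\unit$. Call $\fh\subset V_1$ a \emph{Heisenberg subspace} if $L(1)\fh=0$, the operators $a(0)$ $(a\in\fh)$ are semisimple on $V$ and zero on $\fh$, and the form given by $a(1)b=(a\cdot b)\unit$ is non-degenerate on $\fh$. Let $V_{[k]}$ denote Zhu's square bracket grading.

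\begin{thmm}\label{th3}
Suppose that $V$ has a Heisenberg subspace $\fh$ of dimension at least $3$. For every $v\in V_{[k]}$ and $g\in\cM_l$ there is a primary field $v'$ of weight $k+l+24$ such that
\[
Z_M(v',q)=\Delta(q)^2g(q)Z_M(v,q)
\]
for all $V$-modules $M$ on which $\fh$ acts semisimply.
\end{thmm}

No rationality is assumed here. If $V$ is strongly rational, then $V_1$ is a reductive Lie algebra \cite{DM2}, and its rank is called the \emph{Lie rank} of $V$.

\begin{thmm}\label{th4}
Let $V$ be a strongly rational holomorphic VOA of central charge $c$ and Lie rank at least $3$. If $k\geq c/2+18$, then the trace functions of the primary fields of weight $k$ form exactly the space $\eta^{-c}\cS_{k+c/2}$. In particular, every cusp form of weight $k$ with the character of $\eta^{-c}$ is the trace function of a primary field.
\end{thmm}

This covers every holomorphic lattice VOA, in every central charge. A lower bound on $k$ that grows linearly with $c$ cannot be avoided (Remark \ref{linear}). We expect the conclusion to hold in large weight with no hypothesis on the Lie rank, but we do not prove this. In particular, Theorem \ref{th4} does not apply when $V_1=0$. We also leave open whether Theorem \ref{th1}(b) holds for $d=2$.

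The proof of Theorem \ref{th1} extends the link with spherical harmonics found in \cite{DMN}. Harmonic polynomials are dual to the functions on the null cone of $\fh$. We show that the terms of lowest degree of primary fields are dual to the differential polynomials on null \emph{curves}, modulo total derivatives. These terms determine the leading part of $t(v)$ at $(\alpha,q)=(0,0)$. The theorem thus becomes a statement of linear independence, which we test on perturbations of a null cubic. In Theorem \ref{th3} the free bosons serve as a coordinate system. This idea is suggested by the construction of physical states due to Del Giudice, Di Vecchia and Fubini \cite{DDF}.

\section{Vertex operator algebras and graded traces}

We collect the standard results that will be used.

\subsection{Zhu's recursion}

Zhu \cite{Zh} defines a second VOA structure on $V$, isomorphic to the first, with modes $a[n]$, Virasoro operators $L[n]$ and grading $V=\bigoplus V_{[k]}$. For $n\geq0$, the difference $L[n]-L(n)$ is a series in the $L(m)$ with $m>n$. Hence the two structures have the same primary fields, with the same weights.

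Let $\vartheta$ be the derivation that acts in weight $k$ as $q\frac{d}{dq}+kE_2$. It preserves $\cM$ and kills $\eta$. For $v\in V_{[k]}$ we have (\cite{Zh}; see also \cite[Section 2]{DM1})
\begin{equation}\label{virrec}
\begin{aligned}
Z_M(L[-1]v,q)&=0,\\
Z_M(L[-2]v,q)&=\vartheta Z_M(v,q)+\sum_{l\geq2}E_{2l}Z_M(L[2l-2]v,q).
\end{aligned}
\end{equation}
For $a,b\in V$ and $n\geq1$ we have \cite[Corollary 2.2.2]{DMN}
\begin{equation}\label{rec}
\begin{aligned}
Z_M(a[-n]b,q)={}&\delta_{n,1}\tr_Mo(a)o(b)q^{L(0)-c/24}\\
&+(-1)^{n+1}\sum_{2l>n}\binom{2l-1}{n-1}E_{2l}Z_M(a[2l-n]b,q).
\end{aligned}
\end{equation}

\subsection{The Virasoro decomposition}\label{vir}

Write $U=M(1)$, and let $P_k\subset U_k$ be the space of primary fields of weight $k$. Since $U$ is unitary, it is a direct sum of irreducible highest weight modules for the Virasoro algebra. Suppose that $d>1$. By the Kac determinant formula \cite{KR}, the summands of positive highest weight are Verma modules, and the vacuum summand has character $\prod_{n\geq2}(1-q^n)^{-1}$. Therefore
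\begin{equation}\label{count}
\sum_{k\geq0}(\dim P_k)q^k=q+\prod_{n\geq1}(1-q^n)^{1-d}.
\end{equation}

\section{Primary fields in free boson VOAs}

In this section we prove Theorem \ref{th1}. We assume $d\geq3$, except in Remark \ref{sharp}.

\subsection{Free bosons and their traces}

Let $h_1,\dots,h_d$ be an orthonormal basis of $\fh$. Then $U$ is the polynomial ring in the variables $h_i(-n)$, $n\geq1$. It is graded by weight and also by \emph{degree} as a polynomial. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle\unit,\unit\rangle=1$ for which $a(n)$ is adjoint to $a(-n)$. It is non-degenerate, both gradings are orthogonal for it, and $L(n)$ is adjoint to $L(-n)$. The map $t$ of (\ref{tdef}) commutes with the orthogonal group $O(\fh)$.

The following lemma is implicit in \cite{DMN} and \cite{MT}.

\begin{lemma}\label{inR}
We have $t(U_{[k]})\subset\cR_k$.
\end{lemma}

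\begin{proof}
The space $U_{[k]}$ is spanned by the vectors $a_1[-n_1]\cdots a_s[-n_s]\unit$ with $\sum n_i=k$. If some $n_i\geq2$, then (\ref{rec}) expresses the trace through traces of shorter vectors, with coefficients in $\cM$. By induction and polarization it remains to treat $H_s=t(a[-1]^s\unit)$. Here (\ref{rec}) reads
\[
H_s=(a\cdot\alpha)H_{s-1}+(s-1)(a\cdot a)E_2H_{s-2},
\]
whose solution is $H_s=\exp(\frac12E_2\nabla^2)(a\cdot\alpha)^s$.
\end{proof}

Put $x_n=\sum_ih_i\otimes h_i(-n)\in\fh\otimes U$, and extend the dot product $U$-bilinearly. Define
\[
x(z)=\sum_{n\geq1}x_nz^{n-1},\qquad Y=\int_0^\ep x(z)\,dz,\qquad R=\ep^2\,x(0)\cdot x(\ep).
\]
The coefficient of $\ep^k$, which we denote by $[\ep^k]$, has weight $k$ in any product of these series in $\ep$. The operator $\partial=L(-1)$ is the derivation of $U$ with $\partial x(z)=x'(z)$.

We filter $\C[\fh][[q]]$ by the \emph{order} of vanishing at the origin, giving the coordinates of $\alpha$ order $1$ and $q$ order $2$.

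\begin{lemma}\label{wick}
If $v\in U_k$ is homogeneous of degree $N$, then $t(v)$ has order at least $N$. Its part of order $N$ is
\[
(-1)^{k-N}\big\langle v,[\ep^k]\exp(\alpha\cdot Y+qR)\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $v$ be a monomial. Its vertex operator at the point $1$ is a normally ordered product in which a factor $a(-n)$ of $v$ becomes $\sum_m\binom{-m-1}{n-1}a(m)$. The normalized trace of $a(-m)b(m)$ on $M(1,\alpha)$ is $(a\cdot b)\,mq^m/(1-q^m)$ for $m\geq1$. By Wick's theorem, $t(v)$ is a sum over the partial pairings of the factors of $v$. An unpaired factor $a(-n)$ contributes $(-1)^{n-1}a\cdot\alpha$. A pair $a(-n),b(-n')$ contributes
\[
q\,(a\cdot b)\big((-1)^{n-1}n\,\delta_{n',1}+(-1)^{n'-1}n'\delta_{n,1}\big)+O(q^2).
\]
The leading terms are $\langle a(-n)\unit,-\alpha\cdot Y\rangle$ and $\langle a(-n)b(-n')\unit,qR\rangle$, evaluated at $\ep=-1$. So the part of order $N$ is $\langle v,\exp(-\alpha\cdot Y+qR)\rangle$ at $\ep=-1$.
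\end{proof}

\begin{lemma}\label{nec}
If $v\in P_k$ and $k\geq2$, then $F=t(v)$ satisfies (\ref{cond}).
\end{lemma}

\begin{proof}
The operator $L(1)$ preserves the degree, so it kills each homogeneous component of $v$. Since $L(1)a(-k)\unit=ka(1-k)\unit$, the components of degree $0$ and $1$ vanish. By Lemma \ref{wick} the first two conditions hold, and, with a common sign,
\[
\nabla^2F_0(0)=\pm\langle v,[\ep^k]Y\cdot Y\rangle,\qquad F_1(0)=\pm\langle v,[\ep^k]R\rangle .
\]
Now $(\partial_\ep-\partial)Y=x(0)$, whence $\ep^2\partial_\ep(\partial_\ep-\partial)(Y\cdot Y)=2R$. Thus $k(k-1)[\ep^k]Y\cdot Y\equiv2[\ep^k]R$ modulo $\partial U$. As $v$ is orthogonal to $\partial U$, the third condition follows.
\end{proof}

\subsection{The lowest terms of primary fields}

Let $\fJ\subset U$ be the ideal generated by the coefficients of $x(z)\cdot x(z)$, namely
\[
T_n=\sum_{i+j=n}x_i\cdot x_j\qquad(n\geq2).
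\]
Let $\cH_k^N$ be the space of vectors of weight $k$ and degree $N$ that are orthogonal to $\fJ+\partial U$. For instance, $\cH_k^k$ consists of the spherical harmonics of degree $k$.

\begin{proposition}\label{lift}
Every nonzero $w\in\cH_k^N$ is the component of lowest degree of a primary field of weight $k$.
\end{proposition}

\begin{proof}
For $n\geq2$, the operator $L(-n)$ is the sum of multiplication by $\frac12T_n$ and an operator that preserves the degree. Taking adjoints, we see that the lowest component of a primary field is orthogonal to $\fJ$. It is also killed by $L(1)$. So the associated graded space of $P_k$ embeds in $\bigoplus_N\cH_k^N$, and it suffices to prove that
\begin{equation}\label{dims}
\dim P_k=\dim\big(U/(\fJ+\partial U)\big)_k .
\end{equation}

The $T_n$ form a regular sequence. This is a case of Musta\c t\u a's theorem on jet schemes \cite{Mus}, but a direct proof is short. Choose coordinates in which
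\[
T_n=\sum_{i+j=n}(2a_ib_j+c_ic_j+\cdots),
\]
where the dots stand for the $d-3$ remaining orthonormal coordinates. Give $a_i,b_i,c_i$ the costs $(i+\frac12)^2$, $(i-\frac12)^2$, $i^2$, and give the other variables of index $i$ the cost $i^2+1$. The cost of a monomial is the sum of the costs of its factors. The unique cheapest monomial is $c_l^2$ in $T_{2l}$ and $a_lb_{l+1}$ in $T_{2l+1}$. These monomials are pairwise coprime, so the $T_n$ are a Gr\"obner basis for a monomial order that prefers low cost in each weight. Hence $U/\fJ$ has Hilbert series
\[
(1-q)^{-1}\prod_{n\geq1}(1-q^n)^{1-d}.
\]

The ideal $\fJ$ is stable under the derivations $L(\pm1)$, so $U/\fJ$ is a module for the Lie algebra $\mathfrak{sl}_2$ spanned by $L(0)$ and $L(\pm1)$. A vector of positive weight killed by $L(-1)$ would generate a finite-dimensional submodule, which would contain a vector of negative weight. So $\partial$ is injective on $U/\fJ$ in positive weights. The Hilbert series of $U/(\fJ+\partial U)$ is therefore the right side of (\ref{count}), and (\ref{dims}) follows.
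\end{proof}

\subsection{Null curves}

Fix a nonzero $a\in\fh$ with $a\cdot a=0$, and put
\[
A=6\,Y\cdot Y,\qquad B=R-A .
\]

\begin{proposition}\label{key}
Let $r,n,m\geq0$ with $m$ even. Put $e=4n+r$ and $k=e+m$, and assume that $e\geq2$. Define
\[
\xi_j=[\ep^k]\,(a\cdot Y)^rA^{n-j}B^j,\qquad 0\leq j\leq\min(n,m/2).
\]
Then $\xi_0\notin\fJ+\partial U$. If $(n,r)\neq(1,0)$, the $\xi_j$ are linearly independent modulo $\fJ+\partial U$.
\end{proposition}

\begin{proof}
Suppose that $\sum c_j\xi_j\in\fJ+\partial U$.

\medskip\noindent\emph{Step 1: test curves.}
Let $p(z)\in\fh\otimes\C[z^{\pm1}]$ satisfy $p\cdot p=0$. Substituting $p(z+\ep)$ for $x(\ep)$ defines a homomorphism $U\to\C[z^{\pm1}]$ which kills $\fJ$ and carries $\partial$ to $d/dz$. For $\Phi\in\C[z^{\pm1}][[\ep]]$ write
\[
I(\Phi)=\Res_z[\ep^k]\Phi .
\]
After the substitution we then have
\begin{equation}\label{rel}
\sum_jc_j\,I\big((a\cdot Y)^rA^{n-j}B^j\big)=0 .
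\end{equation}
Put $z_1=z+\ep$ and $z_2=z$. Functions of $z_1,z_2$ are always expanded in powers of $\ep$.

As $d\geq3$, there are $u_0,u_1,u_2\in\fh$ with $u_2=a$, $u_0\cdot u_2=1$, $u_1\cdot u_1=-2$, and all other products zero. We use the Weierstrass parametrization $p=\phi\,(u_0+gu_1+g^2u_2)$, with Laurent polynomials $\phi$ and $g$. Then
\[
a\cdot p=\phi,\qquad p(s)\cdot p(s')=\phi(s)\phi(s')\big(g(s)-g(s')\big)^2 .
\]
Let $y$ be either $z$ or $1/z$, and put $y_i=y(z_i)$ and $D=y_1-y_2$. In both cases $\ep^2y'(z_1)y'(z_2)=D^2$. Let $\Gamma$ be a Laurent polynomial in $y$, let $\gamma=d\Gamma/dy$, and put
\[
J_0=\int_0^1\gamma(y_2+sD)\,ds,\qquad J_1=\int_0^1s(1-s)\gamma(y_2+sD)\,ds,
\]
\[
J_2=\gamma(y_1)+\gamma(y_2).
\]
We consider two families of null curves, depending on a parameter $\delta$. In both, $\phi=(1+\delta\gamma)\,dy/dz$, so that $a\cdot Y=D(1+\delta J_0)$.

In the first family $g=y+\delta\Gamma$. Then $A=(g(z_1)-g(z_2))^4$, and modulo $\delta^2$
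\begin{equation}\label{fam1}
A=D^4(1+4\delta J_0),\qquad B=\delta D^4(J_2-2J_0).
\end{equation}
In the second family $g=y$. Since $12\int_0^1(s-s')^2ds'=4-12s(1-s)$, we have modulo $\delta^2$
\begin{equation}\label{fam2}
A=D^4(1+4\delta J_0-12\delta J_1),\qquad B=\delta D^4(J_2-4J_0+12J_1).
\end{equation}

\medskip\noindent\emph{Step 2: the coefficients $c_0$ and $c_1$.}
Take $y=1/z$ and $\Gamma=z^{e+k-2}$, and put $I_i=I(D^eJ_i)$. We have
\[
D^eJ_0=(-\ep)^{e-1}\big(z_1^{k-1}z_2^{1-e}-z_1^{1-e}z_2^{k-1}\big).
\]
Because $m$ is even and $e\geq2$, this gives
\[
I_0=\pm\Big(\binom{k-1}{m+1}-\binom{1-e}{m+1}\Big)=\pm2\binom{k-1}{m+1}\neq0 .
\]
The operator
\[
C=-D^2\partial_{y_1}\partial_{y_2}=-(z_1-z_2)^2\partial_{z_1}\partial_{z_2}=\ep^2\partial_\ep(\partial_\ep-\partial_z)
\]
satisfies $I(C\Phi)=k(k-1)I(\Phi)$. From $DJ_0=\int_{y_2}^{y_1}\gamma\,dy$ and $D^3J_1=\int_{y_2}^{y_1}(y_1-y)(y-y_2)\gamma\,dy$ we compute
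\begin{align*}
C(D^eJ_0)&=(e-1)(e-2)D^eJ_0+(e-1)D^eJ_2,\\
C(D^eJ_1)&=(e-3)(e-4)D^eJ_1+(e-2)D^eJ_0.
\end{align*}
Apply $I$, and put $\lambda=k(k-1)-e(e-1)$. The result is
\begin{equation}\label{cas}
(e-1)(I_2-2I_0)=\lambda I_0,\qquad (e-2)(I_0-6I_1)=\lambda I_1 .
\end{equation}
In particular $I_1\neq0$ if $e>2$.

Now take the coefficient of $\delta$ in (\ref{rel}). The terms with $j\geq2$ do not contribute. Set $c_1=0$ if $j=1$ is not in the allowed range. The family (\ref{fam1}) gives $ec_0I_0+c_1(I_2-2I_0)=0$, that is,
\begin{equation}\label{eq1}
e(e-1)c_0+\lambda c_1=0 .
\end{equation}
So $c_1=0$ implies $c_0=0$, which proves the first assertion.

Suppose that $j=1$ is allowed, so that $n\geq1$, $e\geq4$ and $\lambda>0$. Subtracting the equation for (\ref{fam2}) from the one for (\ref{fam1}) gives $12nc_0I_1+2c_1(I_0-6I_1)=0$. By (\ref{cas}) this is
\begin{equation}\label{eq2}
6n(e-2)c_0+\lambda c_1=0 .
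\end{equation}
If $e(e-1)=6n(e-2)$, then $e-2$ divides $2$. This forces $e=4$ and $(n,r)=(1,0)$. In all other cases (\ref{eq1}) and (\ref{eq2}) give $c_0=c_1=0$.

\medskip\noindent\emph{Step 3: the remaining coefficients.}
Suppose that the least $j$ with $c_j\neq0$ satisfies $j\geq2$. Use the family (\ref{fam1}) with $y=z$ and arbitrary $\Gamma$. The coefficient of $\delta^j$ in (\ref{rel}) gives
\begin{equation}\label{pow}
\Res_z[\ep^m](J_2-2J_0)^j=0 .
\end{equation}
For $\gamma=z^\nu$, where $\nu\neq-1$ is an integer, we have
\[
J_2-2J_0=\sum_{l\geq1}\frac{l-1}{l+1}\binom \nu l z^{\nu-l}\ep^l .
\]
Polarizing (\ref{pow}), we find that the polynomial
\[
\sum_{\substack{l_1+\dots+l_j=m\\ l_i\geq1}}\ \prod_{i=1}^j\frac{l_i-1}{l_i+1}\binom{\nu_i}{l_i}
\]
vanishes at all integer points with $\sum\nu_i=m-1$ and $\nu_i\neq-1$. These points are Zariski dense in that affine hyperplane. Hence the homogeneous part of degree $m$ vanishes on the hyperplane $\sum\nu_i=0$. But
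\[
\sum_{l\geq1}\frac{l-1}{(l+1)!}s^l=\exp(s/2)\,\beta(s),\qquad \beta(s)=\sum_{l\geq1}\frac{4l}{(2l+1)!}\Big(\frac s2\Big)^{2l}.
\]
So on $\sum\nu_i=0$ that homogeneous part equals $[\ep^m]\prod_i\beta(\ep\nu_i)$. Since $m$ is even and $m\geq2j$, this is positive at $(1,\dots,1,1-j)$. The contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem 1}

Let $S=t(P_k)$, and let $\cR_k^0\subset\cR_k$ be defined by (\ref{cond}). Both are $O(\fh)$-modules, and $S\subset\cR_k^0$ by Lemmas \ref{inR} and \ref{nec}. We prove equality by comparing multiplicities.

Let $H_r$ be the irreducible module of harmonic polynomials of degree $r$. We have $\C[\fh]=\C[\alpha\cdot\alpha]\otimes\bigoplus_rH_r$. So only the $H_r$ with $r\equiv k\pmod2$ occur in $\cR_k$. Counting the monomials $E_4^{n-j}E_6^j(\alpha\cdot\alpha)^l$ shows that the multiplicity of $H_r$ is the number of pairs $(n,j)$ with
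\begin{equation}\label{pairs}
0\leq j\leq n,\qquad 4n+2j\leq k-r .
\end{equation}

Let $S^N$ be the space of parts of order $N$ of those elements of $S$ that have order at least $N$. Then $S\cong\bigoplus_NS^N$ as an $O(\fh)$-module. Take $N=r+2n$ with $r\equiv k\pmod2$. By Proposition \ref{lift} and Lemma \ref{wick}, $S^N$ contains the polynomials
\[
G_w=\big\langle w,[\ep^k]\exp(\alpha\cdot Y+qR)\big\rangle,\qquad w\in\cH_k^N .
\]
On polynomials that are homogeneous of order $N$, consider the functionals
\[
\Lambda_j=(a\cdot\nabla)^r(\nabla^2)^{n-j}\partial_q^j,\qquad 0\leq j\leq n.
\]
Since $a$ is null, they kill every isotypic component except that of $H_r$. On that component, each is the tensor product of the fixed functional $(a\cdot\nabla)^r$ on $H_r$ with a functional on the multiplicity space. So the multiplicity of $H_r$ in $S^N$ is at least the rank of the $\Lambda_j$ on $S^N$. Moreover
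\[
\Lambda_jG_w=\big\langle w,[\ep^k](a\cdot Y)^r(Y\cdot Y)^{n-j}R^j\big\rangle .
\]
This rank is therefore at least the dimension of the span of the $\xi_j$ modulo $\fJ+\partial U$.

By Proposition \ref{key}, each pair (\ref{pairs}) now contributes a copy of $H_r$ to $S$, with the possible exception of
\[
(r,n,j)=(0,0,0),\qquad(1,0,0),\qquad(0,1,1).
\]
The first exception occurs for even $k$, the second for odd $k$, and the third for even $k\geq6$. It remains to see that (\ref{cond}) removes the same number of copies from $\cR_k$.

For $k=2l+1$, the element $\exp(\frac12E_2\nabla^2)\big((\alpha\cdot\alpha)^l(a\cdot\alpha)\big)$ has $\nabla F_0(0)\neq0$. So the second condition removes a copy of $H_1$.

For $k=2l$, consider the map $F\mapsto f=F(0,q)$ from $\cR_k$ to $Q_k$. It sends $\exp(\frac12E_2\nabla^2)(\alpha\cdot\alpha)^i$ to a nonzero multiple of $E_2^i$. It is therefore an isomorphism from the invariants in $\cR_k$ onto $Q_k$. It also satisfies $\partial f/\partial E_2=\frac12(\nabla^2F)(0,q)$. Thus the first and third conditions of (\ref{cond}) become the two conditions of part (b). The form $E_2^l$ violates the first. The form $f=E_2^{l-2}(E_2^2-5E_4)$ has
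\[
a_0(f)=0,\qquad a_1(f)=12\,a_0(\partial f/\partial E_2)\neq0,
\]
so for $k\geq6$ it satisfies the first and violates the other. Hence these conditions remove at least one copy of $H_0$, and two copies if $k\geq6$.

We conclude that $S=\cR_k^0$, which is part (a). Part (b) follows from (a) and the preceding paragraph, because an invariant $F$ has $\nabla F_0(0)=0$. \qed

\begin{remark}\label{sharp}
Part (a) fails in weight $6$ for $d=1$ and $d=2$. For $d=1$ the weights of the primary fields are squares, while $\cR_6^0\neq0$. For $d=2$, put $(q)_n=\prod_{i=1}^n(1-q^i)$. By Section \ref{vir}, the primary fields of charge $2$ under $SO(\fh)$ are counted by
\[
(q)_\infty\sum_{n\geq0}\frac{q^{2n+2}}{(q)_n(q)_{n+2}}=q^2+q^4+q^6+O(q^7).
\]
But the charge $2$ part of $\cR_6^0$ has dimension two. It is spanned by $E_4(a\cdot\alpha)^2$ and $\exp(\frac12E_2\nabla^2)\big((\alpha\cdot\alpha)^2(a\cdot\alpha)^2\big)$.
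\end{remark}

\section{Primary fields in lattice VOAs}

Let $L$ be a positive-definite even lattice of rank $d\geq3$, and let $\fh=L\otimes\C$. We first describe the traces of the primary fields of $V_L$ in every weight, and then prove Theorem \ref{th2}.

\subsection{Theta functions}

For $F\in\cR_k$ define $\Theta(F)=(\Theta_\mu(F))_{\mu\in L^\circ/L}$ by
\[
\Theta_\mu(F)=\sum_{\alpha\in\mu}F(\alpha,q)\,q^{\alpha\cdot\alpha/2}.
\]
This is a modular form of weight $k+d/2$ for the Weil representation. Indeed, by \cite[Theorem 4.1]{Bo} the same series with $F$ replaced by $\exp(-\nabla^2/(8\pi\operatorname{Im}\tau))P$, for $P\in\C[\fh]_j$, transforms with weight $j+d/2$. The claim follows because $E_2+1/(4\pi\operatorname{Im}\tau)$ transforms with weight $2$.

\begin{proposition}\label{allwt}
For every $k\geq2$, the vectors $(\eta^dZ_\mu(v,q))_\mu$ with $v\in V_L$ primary of weight $k$ are exactly the $\Theta(F)$ with $F\in\cR_k$ satisfying (\ref{cond}).
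\end{proposition}

\begin{proof}
The Virasoro algebra preserves each summand of $V_L=\bigoplus_{\beta\in L}U\otimes e^\beta$. The summands with $\beta\neq0$ have zero trace, since their modes shift the $\fh$-weight. For $v\in U$ we have $\eta^dZ_\mu(v,q)=\Theta_\mu(t(v))$. Now apply Theorem \ref{th1}.
\end{proof}

\begin{lemma}\label{prescribe}
Let $G_0,G_1\in\C[\fh]$ have degree at most $k-16$ and the same parity as $k$. Then there is $F\in\cR_k$ with $F_0=G_0$ and $F_1=G_1$.
\end{lemma}

\begin{proof}
The map $\cM_j\to\C[q]/(q^2)$ is onto for even $j\geq16$. Apply this to the coefficient of each monomial in $\exp(-\frac12E_2\nabla^2)(G_0+qG_1)$.
\end{proof}

By this lemma and Theorem \ref{th1}, for each even $k\geq18$ there is a primary field $v_k\in U_k$ with
\begin{equation}\label{vk}
t(v_k)=\tfrac12\,\alpha\cdot\alpha+d\binom k2q+O(q^2).
\end{equation}

\subsection{Proof of Theorem 2}

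The stated conditions are necessary, by Proposition \ref{allwt} and $F_0(0)=0$.

For the converse, put $m'_0=2$ and $m'_\mu=m_\mu$ for $\mu\neq0$. Let $\cN_k$ be the space of modular forms of weight $k+d/2$ for the Weil representation with $f_\mu=O(q^{m'_\mu})$ for all $\mu$. Let $\cK_k\subset\cR_k$ consist of the $F$ of order at least $3$ for which $F_0$ vanishes at the roots of $L$. Then $\cN=\bigoplus\cN_k$ and $\cK=\bigoplus\cK_k$ are graded $\cM$-modules, and $\Theta(\cK)\subset\cN$. Every $F\in\cK_k$ satisfies (\ref{cond}). We claim that $\Theta(\cK_k)=\cN_k$ for large $k$.

Let $s=|L^\circ/L|$ and $m=\sum m'_\mu$. For homogeneous $f^1,\dots,f^s\in\cN$ put
\[
[f^1,\dots,f^s]=\eta^{-24m}\det(f^i_\mu).
\]
The determinant lies in $q^m\C[[q]]$ and transforms with a character of the metaplectic group. Every such character is that of a power of $\eta$, and is determined by its value on $\tau\mapsto\tau+1$. Hence $[f^1,\dots,f^s]\in\cM$. Let $\mathfrak a$ be the ideal generated by these forms for $f^i\in\Theta(\cK)$. Cramer's rule gives
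\[
[f^1,\dots,f^s]\,f=\sum_i[f^1,\dots,f^{i-1},f,f^{i+1},\dots,f^s]\,f^i,
\]
so $\mathfrak a\cN\subset\Theta(\cK)$. We show that the elements of $\mathfrak a$ have no common zero.

Let $\tau_0$ lie in the upper half plane. Suppose that $\sum_\mu c_\mu\Theta_\mu(F)(\tau_0)=0$ for all $F\in\cK$. Since $\Delta^2\cR\subset\cK$ and $\exp(\frac12E_2(\tau_0)\nabla^2)$ is bijective on polynomials, we get
\[
\sum_\mu c_\mu\sum_{\alpha\in\mu}P(\alpha)\exp(\pi i\tau_0\,\alpha\cdot\alpha)=0\qquad(P\in\C[\fh]).
\]
Thus all derivatives at $z=0$ of the entire Fourier series
\[
\sum_\mu c_\mu\sum_{\alpha\in\mu}\exp(\pi i\tau_0\,\alpha\cdot\alpha+2\pi i\,\alpha\cdot z)
\]
vanish, and so every $c_\mu$ is zero. Therefore the values at $\tau_0$ of the elements of $\Theta(\cK)$ span $\C^s$, and $\mathfrak a$ does not vanish at $\tau_0$.

At the cusp we must show that the vectors formed by the coefficients of $q^{m'_\mu}$ in $\Theta_\mu(F)$, for $F\in\cK$, span $\C^s$. The element $F=\Delta^2$ gives the unit vector at $\mu=0$. Given $\mu\neq0$, choose a minimal vector $\alpha\in\mu$ and a polynomial $G$ with $G(\alpha)=1$. We may require that $G$ vanish to order $3$ at $0$, and vanish at the roots of $L$ and at all other minimal vectors of nonzero cosets. Apply Lemma \ref{prescribe} to the even and odd parts of $G$, with $G_1=0$. We obtain two elements of $\cK$ whose vectors add up to the unit vector at $\mu$, apart from the entry at $0$. So $\mathfrak a$ does not vanish at the cusp.

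By the Nullstellensatz, $\mathfrak a$ contains $\cM_j$ for all large $j$. Cramer's rule, applied with one nonzero determinant, also embeds $\cN$ in $\cM^s$. So $\cN$ is finitely generated, and the claim follows.

It remains to realize the coefficient of $q$ in $f_0$. For odd $k$ we have $f_{-\mu}=-f_\mu$, so $f_0=0$. For even $k$, the coefficient of $q$ in $\Theta_0(t(v_k))$ is $d\binom k2$ plus the number of roots of $L$, by (\ref{vk}). This is nonzero, and the proof is complete. \qed

\section{Primary fields in holomorphic VOAs}

We first prove Theorem \ref{th3}, and then combine it with a lemma on ideals of modular forms.

\subsection{Proof of Theorem 3}

Let $U=M(1)$ be the subalgebra generated by $\fh$, and let $W$ be its commutant. Then $U\otimes W$ is the subspace of $V$ of $\fh$-weight zero, and it contains the conformal vector of $V$. A module $M$ as in the theorem decomposes as $\bigoplus_\alpha M(1,\alpha)\otimes\Omega_\alpha$, where the $\Omega_\alpha$ are $W$-modules (see \cite{DM2}). Vectors of nonzero $\fh$-weight have zero trace, and
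\[
Z_M(u\otimes w,q)=\eta^{-d}\sum_\alpha t(u)(\alpha,q)\,q^{\alpha\cdot\alpha/2}Z_{\Omega_\alpha}(w,q).
\]
So the traces of $v\in U\otimes W$ depend only on $(t\otimes\mathrm{id})(v)$, and $\cM$-linearly so. Put $\mathcal J=\Delta^2\cR$. Its homogeneous elements are the $F\in\cR_k$ with $F=O(q^2)$. Theorem \ref{th3} follows from Lemma \ref{inR} and the next result.

\begin{lemma}
For $F\in\mathcal J_i$ and $w\in W_{[j]}$ there is a primary field $v'\in U\otimes W$ of weight $i+j$ with $(t\otimes\mathrm{id})(v')=F\otimes w$.
\end{lemma}

\begin{proof}
We use the square bracket structure throughout. Every element of $\mathcal J$ satisfies (\ref{cond}). By Theorem \ref{th1} there is a graded space $E\subset U$ of primary fields which $t$ maps isomorphically onto $\mathcal J$. Let $U_E$ be the Virasoro submodule generated by $E$. By Section \ref{vir} it is a direct sum of irreducible Verma modules, and its space of primary fields is $E$.

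We have $t(U_E)\subset\mathcal J$. Indeed, $L[-1]$ and $L[-2]$ generate all $L[-n]$ with $n>0$, and (\ref{virrec}) shows by induction on the weight that $t(u)=O(q^2)$ for $u\in U_E$.

Let $\fn$ be the Lie algebra spanned by the $L[n]$ with $n>0$, and let $\cU$ be its enveloping algebra. Let $\Hom(\cU,\mathcal J)$ denote the space of linear maps that vanish on all but finitely many graded pieces of $\cU$. It is an $\fn$-module by $(y\psi)(x)=\psi(xy)$. Define a graded map of $\fn$-modules
\[
\Psi:U_E\to\Hom(\cU,\mathcal J),\qquad\Psi(u)(x)=t(xu).
\]
If the kernel were nonzero, it would contain a nonzero vector killed by $\fn$. That vector would lie in $E$, where $t$ is injective. So $\Psi$ is injective. In weight $k$ both sides have dimension $\sum_np(n)\dim\mathcal J_{k-n}$, where $p$ is the partition function. So $\Psi$ is an isomorphism.

Let $x\mapsto x^*$ be the anti-automorphism of $\cU$ that is $-1$ on $\fn$. The map $\psi(x)=F\otimes x^*w$ lies in $\Hom(\cU,\mathcal J)\otimes W$ and has weight $i+j$. For $y\in\fn$ it satisfies $\psi(xy)=-F\otimes yx^*w$, so it is killed by the diagonal action of $\fn$. Hence $v'=(\Psi^{-1}\otimes\mathrm{id})(\psi)$ is primary, and $(t\otimes\mathrm{id})(v')=\psi(1)=F\otimes w$.
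\end{proof}

\subsection{Proof of Theorem 4}

Ideals stable under $\vartheta$ were used for trace functions in \cite{DM1} and \cite{Hu2}. We need a quantitative statement about them.

\begin{lemma}\label{ideal}
Let $\mathfrak b$ be a $\vartheta$-stable ideal of $\cM$ containing a form $f\in\cM_w$ with $w>0$ and $a_0(f)\neq0$. Then $\mathfrak b\supset\cM_j$ for all $j\geq2w-6$.
\end{lemma}

\begin{proof}
Let $r$ be the product of the distinct irreducible factors of $f$, and let $\rho$ be its weight. If a factor $f_i$ divided $\vartheta f_i$, then $\vartheta f_i=0$ because $\cM_2=0$. So $f_i$ would be proportional to a power of $\eta$, contrary to $a_0(f)\neq0$. Hence $\vartheta f=(f/r)g$, where $g\in\cM_{\rho+2}$ is coprime to $r$. The complete intersection $\cM/(r,g)$ has top weight $\rho+(\rho+2)-4-6$. So $(r,g)$ contains every form of weight at least $2\rho-6$.

Suppose that $\mathfrak b$ contains all multiples of $f$ of weight at least $b$, where $b\geq w+\rho-8$. Let $(f/r)h$ have weight at least $b+2$. Then $h$ has weight at least $2\rho-6$, so $h=rh_1+gh_2$. Therefore
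\[
(f/r)h=f(h_1-\vartheta h_2)+\vartheta(fh_2)\in\mathfrak b .
\]
We may thus replace $(f,b)$ by $(f/r,b+2)$ and repeat. Start with $b=w+\rho-8$. After $e$ steps, where $e$ is the largest multiplicity of a factor of $f$, the form has become constant. Since $\rho+2(e-1)\leq w$, the final value of $b$ is at most $2w-6$.
\end{proof}

Let $V$ be as in Theorem \ref{th4}. By Zhu's theorem, $\eta^cZ(v,q)\in\cM_{k+c/2}$ for $v\in V_{[k]}$ (see \cite[Section 3]{Hu2}). If $v$ is primary of positive weight, then $o(v)\unit=0$, so this is a cusp form. As $8$ divides $c$, there is nothing more to prove for odd $k$. Assume that $k\geq c/2+18$ is even.

The Lie algebra $V_1$ is the orthogonal sum of an abelian ideal and of simple ideals of positive integral level \cite[Corollary 4.3]{DM3}. A Cartan subalgebra is non-degenerate and acts semisimply on $V$ \cite[Sections 4 and 7]{Ma}. Choose orthonormal vectors $h_1,h_2,h_3$ in a Cartan subalgebra, each lying in one of these ideals. They span a Heisenberg subspace $\fh$. Since the levels are positive, the Killing form $\kappa$ of $V_1$ satisfies $\kappa(h_i,h_i)\geq0$.

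Let $\mathfrak b$ be the ideal of $\cM$ generated by the forms $\eta^cZ(v,q)$, with $v$ homogeneous for the square bracket grading. It is $\vartheta$-stable by (\ref{virrec}). It contains $\eta^cZ(\unit,q)=1+O(q)$, which has weight $c/2$. By Lemma \ref{ideal}, it contains $\cM_j$ for all $j\geq c-6$, and in particular for $j=k+c/2-24$. Theorem \ref{th3} now shows that every element of $\eta^{-c}\Delta^2\cM_{k+c/2-24}$ is the trace of a primary field of weight $k$.

This space has codimension one in $\eta^{-c}\cS_{k+c/2}$. So it suffices to find a primary field of weight $k$ with nonzero trace on $V_1$. Take $v_k\in U$ as in (\ref{vk}), with $d=3$. The space $V_1$ is the direct sum of $\fh$, which is the first level of $M(1,0)$, and of the top levels of Fock modules $M(1,\alpha)$. Summing over the latter gives
\[
\tr_{V_1}o(v_k)=3\binom k2+\frac12\sum_\alpha\alpha\cdot\alpha=3\binom k2+\frac12\sum_{i=1}^3\kappa(h_i,h_i)>0 .
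\]
This proves the first assertion. The second follows, because multiplication by $\eta^c$ takes a cusp form of weight $k$ with the character of $\eta^{-c}$ into $\cS_{k+c/2}$. \qed

\begin{remark}\label{linear}
Let $V$ be the tensor product of $c/8$ copies of $V_{E_8}$, where $24$ divides $c$. Consider a pure tensor in $V_{[k]}$ with homogeneous factors and nonzero trace. All its factors have even weight, so if $k<c/4$ one of them is a multiple of the vacuum. Hence $E_4$ divides $\eta^cZ(v,q)$ for all $v\in V_{[k]}$. If $k<c/4$ is a positive multiple of $12$, then the cusp form $\Delta^{k/12}$ is not the trace of any vector in $V_{[k]}$. So the bound in Theorem \ref{th4} has the correct order of growth.
\end{remark}

\end{document}
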